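\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\ME}{M^{\mathrm{E}}}
\newcommand{\wq}{w_{\mathrm{costly}}}
\newcommand{\wg}{w_{\mathrm{cheap}}}

\title{Metrics vs.\ Margins: How to Recommend Optimally\\ When Content Creators Are Strategic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recommendations determine which content is worth creating, so optimizing engagement can perform poorly at equilibrium, even in terms of engagement. We determine what a platform should optimize instead. We consider identical creators who compete for exposure, and we allow arbitrary content spaces, arbitrary costs, heterogeneous users, and any objective that adds up over recommendations. We propose \textit{margin boosting}: rank content by its value plus a boost, where the boost is the average margin by which that content beats the runner-up. The rule uses no payments and no knowledge of costs. We prove that it has a steady state and that, under free entry, \textit{every steady state is optimal among all symmetric equilibria of all recommendation policies}, up to arbitrarily small tie-breaking noise. Without free entry, the loss vanishes as the number of creators grows. In contrast, every metric fixed in advance can lose a factor linear in the number of user types. We also prove an asymptotically tight guarantee of one half against the first-best when content can be scaled down, solve the design problem with clickbait when only user behavior is observed, and learn a near-optimal metric in a number of rounds that does not depend on the content space.
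\end{abstract}

\section{Introduction}

A recommendation has two effects. It gives a user something to consume, and it pays a creator in exposure. A platform that shows each user the most engaging content accounts only for the first effect. \citet{IJL24} showed how costly this can be. When creators invest in both quality and clickbait, engagement-based optimization can yield less engagement than ranking by quality, and less user welfare than recommending at random.

These results compare three particular metrics, and they leave the platform's own problem open. That problem looks difficult. A policy is an arbitrary function of the content landscape, and equilibria with heterogeneous users are intricate even for a single metric. Moreover, the platform does not know what content costs to make, and it never sees the content that its policy has discouraged. We ask:
\begin{quote}
\textit{Among all recommendation policies, which one performs best once creators respond to it? Can a platform run this policy without knowing creators' costs?}
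\end{quote}

We answer both questions with one rule (Section~\ref{sec:model}). Let $v(w,t)$ be the platform's value for showing content $w$ to a user of type $t$, such as engagement or user utility. \textit{Margin boosting} ranks content by $v(w,t)+\lambda(w)$, where
\[
\lambda(w)=\text{the average margin by which $w$ outscores the runner-up when $w$ is recommended.}
\]
Content that is far better than the alternative for some users thereby also wins users who are nearly indifferent, and this extra exposure funds its creation. Content that duplicates what is already available has small margins and receives little help. The boosts are computed from the distribution of scores on the platform. In a \textit{steady state}, this distribution is the one that creators generate at equilibrium.

Our main result is a welfare theorem for this rule (Section~\ref{sec:optimal}). No symmetric equilibrium of any policy improves on a steady state without lowering creator profit, up to arbitrarily small tie-breaking noise (Theorem~\ref{thm:main}). Under free entry, profit is zero, so every steady state matches the best policy of a platform that knows the costs and selects its favorite symmetric equilibrium. For arbitrary costs, the loss is $O(n/\sqrt P)$ with $P$ creators and $n$ user types (Theorem~\ref{thm:large}). The proofs never solve for an equilibrium. Instead, they use the runner-up scores as prices that certify optimality.

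We then develop four further results (Sections~\ref{sec:performance} and~\ref{sec:learning}).
\begin{itemize}[leftmargin=*]
\item \textbf{Fixed Metrics.} A better engagement metric cannot replace the boosts. Every metric that does not adapt to the market, including the platform's true objective, can lose a factor $\Omega(n)$ in all of its equilibria (Theorem~\ref{thm:fixed}).
\item \textbf{First-Best.} Suppose that content can be scaled down in value and cost. Then margin boosting obtains a $\frac{P}{2P-1}-\frac nP$ fraction of what a planner could obtain by dictating production. The term $\frac{P}{2P-1}$ is best possible (Theorem~\ref{thm:firstbest}).
\item \textbf{Clickbait.} In the model of \citet{IJL24}, margin boosting can be run from engagement and consumption data alone. Our guarantees then hold for user welfare against all policies that use these data (Theorem~\ref{thm:clickbait}). The gain over engagement-based optimization is unbounded (Proposition~\ref{prop:gap}).
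\item \textbf{Learning.} Under free entry, $\tilde O(n/\epsilon^3)$ rounds of experimentation suffice to find a metric whose symmetric equilibria are all $\epsilon$-optimal, however large the content space is (Theorem~\ref{thm:learning}).
\end{itemize}

\subsection{Related Work}

Our results draw on work about \textit{creator incentives in recommender systems} and about \textit{entry and bidding in auctions}.

\paragraph{Creator incentives in recommender systems.}
One line of work studies the equilibria of given recommendation rules \citep{GM11,BT18,JGS23,HKJKD23,Y23a,IJL24}. Our model contains those of \citet{JGS23} and \citet{IJL24}.

A second line designs the rule. \citet{GHS26} optimize over rank-based policies when quality is one-dimensional and commonly ranked. They allow nonlinear objectives, which we do not. \citet{CLP26} derive the optimal mechanism of an ad-funded platform that knows the distribution of creator abilities, with one-dimensional quality inside each category. \citet{M20} match users to fixed content whose exposure requirements are known. The idea of subsidizing creators with the attention of imperfectly matched users appears in both of the last two papers. Other designs address online learning \citep{HJJS23} and spillovers \citep{OTB26}, or use payments \citep{Y23b,ZKJJ23}. In particular, \citet{A26} give a cost-oblivious payment rule with price of anarchy $2+o(1)$ for submodular objectives in large markets. To our knowledge, no earlier rule is optimal among all policies for general content and heterogeneous users while using neither payments nor costs.

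\paragraph{Entry and bidding in auctions.}
Second-price auctions induce efficient symmetric entry \citep{LS94}; see \citet{AGV14} for competing auctions. There, money lets each entrant collect its contribution to the objective. Theorem~\ref{thm:main} is a counterpart in which there is no money and entrants do not care about the objective. Our boost equation is a return-on-spend condition of the kind used in autobidding \citep{ABM19}, where additive boosts have also been studied \citep{DMMZ21}. Our steady states resemble the mean-field equilibria of \citet{BBW15} and the stable points of \citet{PZMH20}. We use the feasibility inequality for reduced-form auctions \citep{Mat84,Bor91} and the packing algorithm of \citet{GK07}, and we prove the versions that we need. The factor of two in Theorem~\ref{thm:firstbest} has a one-dimensional precedent in \citet{CHS12}.

\section{Model}\label{sec:model}

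There are $P\ge2$ creators and a set $\T$ of $n$ equally likely user types. Unequal shares can be represented by duplicating types.

\subsection{Audiences, Values, and Costs}

Each piece of content $w\in\W$ has an \textit{audience} $A(w)\subseteq\T$ of types who are willing to consume it, and a \textit{cost} $c(w)\ge0$. Showing $w$ to $t\in A(w)$ gives the platform a \textit{value} $v(w,t)\in[0,1]$. We set $v(w,t)=0$ for $t\notin A(w)$. A creator may abstain by choosing $\bot\in\W$, where $A(\bot)=\emptyset$ and $c(\bot)=0$.

We assume that $\W$ is a compact metric space, that $c$ is continuous, and that each set $\{w: t\in A(w)\}$ is closed with $v(\cdot,t)$ continuous on it. Every finite $\W$ qualifies. The platform can evaluate the audience and values of any posted content.

\subsection{Timing and Benchmark}

\begin{enumerate}[leftmargin=*,label=\textbf{Stage \arabic*:}]
\item The platform announces a \textit{policy}. This is a measurable map from landscapes $\mathbf w\in\W^P$ and types $t$ to probabilities $r_i(\mathbf w,t)$ with $\sum_i r_i\le1$, where $r_i=0$ unless $t\in A(w_i)$.
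\item The creators simultaneously choose $w_1,\dots,w_P$ and pay their costs.
\item A uniformly random type $t$ arrives and consumes $w_i$ with probability $r_i(\mathbf w,t)$.
\end{enumerate}
Creator $i$ maximizes exposure minus cost, $\E[r_i(\mathbf w,t)-c(w_i)]$. Like \citet{IJL24}, we focus on symmetric mixed Nash equilibria. An \textit{outcome} is a policy together with such an equilibrium $\mu\in\Delta(\W)$. Its value is
\[
\Val=\E\Big[\sum_i r_i(\mathbf w,t)\,v(w_i,t)\Big],
\]
and its \textit{profit} $\pi\in[0,1/P]$ is the average utility of the creators. Our benchmark $\OPT$ is the supremum of $\Val$ over all outcomes.

We say that there is \textit{free entry} if $c(w)>1/P$ whenever $A(w)\neq\emptyset$. This holds if posting has a fixed cost and potential creators are plentiful. In that case total exposure cannot cover the costs of all $P$ creators. Every symmetric equilibrium therefore puts positive probability on an empty audience, and so $\pi=0$.

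\subsection{Running examples}

\begin{example}[Clickbait; \citealp{IJL24}]\label{ex:clickbait}
Content $w=[\wq,\wg]\in\mathbb R^2_{\ge0}$ consists of quality and gaming. User utility $u(w,t)$, engagement $\ME(w)\ge0$, and cost $c(w)$ are continuously differentiable. Utility strictly increases to $\infty$ in $\wq$ and strictly decreases to $-\infty$ in $\wg$. Types are ordered, and each audience $A(w)=\{t:u(w,t)\ge0\}$ is upward closed. Both partial derivatives of $\ME$ are positive. The cost satisfies $c([0,0])=0$, $c([\wq,0])\to\infty$, $\partial_1c>0$, and
\begin{equation}\label{eq:cheap}
0\le \partial_2c/\partial_1c<\partial_2\ME/\partial_1\ME .
\end{equation}
The value may be engagement $\ME(w)$, quality $\wq$, or user welfare $u(w,t)$. We let $\W$ consist of $\bot$ and the compact set of content with a nonempty audience and cost at most $1$, and we rescale values to $[0,1]$. The \emph{linear case} has $u=\wq-\wg/t+\alpha$, $\ME=\wq+\wg$, and $c=\wq+\gamma\wg$ with $\gamma\in[0,1)$.
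\end{example}

\begin{example}[Embeddings; \citealp{JGS23}]\label{ex:embed}
Users and content are nonnegative vectors, and every user is willing to consume any content. Values are inner products, and $c(w)=\|w\|^\beta$ with $\beta\ge1$. We again restrict to cost at most $1$ and rescale.
\end{example}

\subsection{Margin boosting and existence of steady states}

Fix a tie-breaking parameter $\sigma>0$, which may be arbitrarily small. Given boosts $\lambda:\W\to[0,\infty]$, the \textit{score} of creator $i$ for a user $t\in A(w_i)$ is
\[
v(w_i,t)+\lambda(w_i)+\xi_i ,
\]
where the $\xi_i$ are independent and uniform on $[0,\sigma]$. The highest score is recommended, and infinite scores are compared by $\xi_i$. If $t\notin A(w_i)$, then creator $i$ has score $0$ and is not recommended.

The \textit{price} $p_t$ that a creator faces is the highest score of its $P-1$ rivals for type $t$. Let $H=(H_t)_{t\in\T}$ be a family of distribution functions on $[0,\infty)$, and draw $p_t\sim H_t$. Content $w$ with boost $\ell<\infty$ wins on the event $D=\{t\in A(w),\ v(w,t)+\ell+\xi>p_t\}$. Its \textit{exposure} and \textit{balance} are
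\[
e_H(w,\ell)=\PP[D],\qquad b_H(w,\ell)=\E\big[(v(w,t)+\xi-p_t)\,\one_D\big].
\]
Both are continuous in $\ell$. The balance is nonnegative at $\ell=0$, and it is nonincreasing because each additional win has $p_t\ge v+\xi$. We also set $e_H(w,\infty)=|A(w)|/n$.

\begin{definition}\label{def:rule}
\emph{Margin boosting} at prices $H$ uses the boosts
\[
\lambda_H(w)=\min\{\ell\ge0: b_H(w,\ell)=0\},
\]
with $\lambda_H(w)=\infty$ if there is no root. We write $e_H(w)=e_H(w,\lambda_H(w))$. A pair $(\mu,H)$ is a \emph{steady state} if $\mu$ is a symmetric equilibrium under $\lambda_H$, and $H$ is the price distribution generated by $\mu$ and $\lambda_H$.
\end{definition}

When $\PP[D]>0$, the equation $b_H(w,\ell)=0$ says that $\ell=\E[\text{score}-p_t\mid D]$. Thus the boost is the average winning margin. Computing it is a one-dimensional root search in which costs do not appear. Since prices are finite, the boosts in a steady state are finite $\mu$-almost surely.

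\begin{theorem}\label{thm:exist}
A steady state exists for every instance and every $\sigma>0$.
\end{theorem}
\noindent The proof, in Appendix~\ref{app:model}, lets creators choose their own boosts and penalizes negative balances.

\section{Optimality of margin boosting}\label{sec:optimal}

Our main result compares an arbitrary steady state with every other outcome.

\begin{theorem}\label{thm:main}
Consider any steady state, with value $\Val$ and profit $\pi$. Every outcome with profit at least $\pi$ has value at most $\Val+\sigma$. In particular, under free entry, every steady state satisfies
\[
\Val\ge\OPT-\sigma .
\]
\end{theorem}

\begin{proof}[Proof sketch of Theorem~\ref{thm:main}]
The boost gives each piece of content as much exposure as its value can pay for at the prices $H$. At equilibrium, this exposure is at most $c(w)+\pi$, even for content that nobody posts. Another policy that induces $w$ must supply at least that much exposure, so it buys attention whose price is at least the value delivered. The reduced-form inequality shows that all the attention that a policy can distribute has total price at most the expected runner-up score. Since balances are zero, that score is at most $\Val+\sigma$. Appendix~\ref{app:optimal} gives the full proof.
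\end{proof}

For platform design, Theorem~\ref{thm:main} says that under free entry one number per piece of content captures all that matters about creator incentives. Quality thresholds, quotas, and withheld recommendations cannot improve on it.\footnote{The first claim also holds if each creator independently draws a private cost function from a common distribution, with symmetric Bayes--Nash equilibria throughout. The comparison is then with outcomes that give each cost type at least its steady-state profit. This is all that inequality \eqref{eq:enough} needs, and the rest of the proof is unchanged.}

Without free entry, a platform may gain by suppressing profitable content in order to push its few creators elsewhere. This gain disappears in large markets.

\begin{theorem}\label{thm:large}
For every cost function, every steady state satisfies $\Val\ge\OPT-\sigma-24n/\sqrt P$.
\end{theorem}

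Finally, a platform that announces the steady-state boosts does not need to select among symmetric equilibria.

\begin{proposition}\label{prop:unique}
Let $P\ge3$ and let $(\mu,H)$ be a steady state. If $\mu'$ is any symmetric equilibrium under $\lambda_H$, then $(\mu',H)$ is also a steady state.
\end{proposition}
\noindent Both proofs are in Appendix~\ref{app:optimal}.

\section{Performance relative to other approaches}\label{sec:performance}

We compare margin boosting with fixed metrics and with central planning, and then return to clickbait. The proofs are in Appendix~\ref{app:performance}.

\subsection{Fixed metrics}

A \textit{fixed metric} is a real-valued function $M(w,t)$ that may depend on everything except the cost function. Among content that the user is willing to consume, the platform recommends a maximizer of $M$, possibly after adding i.i.d.\ noise, and breaks ties uniformly. This covers ranking by engagement, quality, or true utility, as well as softmax and random recommendations.

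\begin{theorem}\label{thm:fixed}
Let $n$ be a multiple of $4$ and let $P>4n$. There is a finite content space, with audiences and values, that has the following property. For every fixed metric, there is a cost function with free entry under which $\OPT\ge3/32$, while every Nash equilibrium of the metric has value at most $1/n$.
\end{theorem}

In the construction, niche content needs casual viewers to break even. A fixed metric cannot tell which niches are already served, so it sends the casual viewers to many versions of one niche. By Theorem~\ref{thm:main}, margin boosting obtains at least $3/32-\sigma$ on all of these instances.

\subsection{The first-best}

Consider a planner who knows the costs and chooses both a policy and an arbitrary joint distribution of landscapes. The only constraint is that creators break even: $\E[r_i\mid w_i]\ge c(w_i)$ almost surely. Let $\FB$ be the supremum of the planner's value. It bounds all asymmetric and correlated equilibria of all policies.

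Call an instance \textit{scalable} if for each $w$ and $\rho\in(0,1)$ there is content $w^\rho$ with
\[
A(w^\rho)\supseteq A(w),\qquad v(w^\rho,\cdot)\ge\rho\, v(w,\cdot),\qquad c(w^\rho)\le\rho\, c(w).
\]
Taking $w^\rho=\rho w$ shows that Example~\ref{ex:embed} is scalable, as is the linear case of Example~\ref{ex:clickbait} with $\alpha\ge0$.

\begin{theorem}\label{thm:firstbest}
In a scalable instance, every steady state satisfies
\[
\Val\ge\Big(\frac{P}{2P-1}-\frac nP\Big)\FB-\sigma .
\]
For every $P$, there is a scalable instance with $n=1$, $\FB=1$, and $\OPT\le\frac{P}{2P-1}$.
\end{theorem}

\subsection{Clickbait and unobserved utility}

In Example~\ref{ex:clickbait}, the platform may be unable to tell quality from gaming. Call a policy \textit{behavioral} if it sees each posted $w$ only through its engagement $\ME(w)$ and its audience $A(w)$. If the objective is engagement, margin boosting is already behavioral, and our guarantees hold against all policies. For the other objectives, the platform can impute the value from behavior.

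\begin{theorem}\label{thm:clickbait}
In Example~\ref{ex:clickbait}, there is a map $w\mapsto w^\circ$ that is determined by the functions $u$ and $\ME$, and that depends on $w$ only through $(\ME(w),A(w))$, for which the following holds. Margin boosting with the imputed values $v(w^\circ,t)$ is behavioral. It satisfies Theorems~\ref{thm:exist}--\ref{thm:large} for the true objective, with the comparison taken over all behavioral policies.
\end{theorem}

The point $w^\circ$ is the cheapest way to produce the observed behavior, so it is what creators actually choose. With one user type, $u(w^\circ,t)\le\max(0,u([0,0],t))$. Hence no behavioral policy improves on the welfare of effortless content or the outside option. With several types, the least tolerant users reveal information about gaming, and the platform can use it to protect the others.

\begin{proposition}\label{prop:gap}
Consider the linear case of Example~\ref{ex:clickbait} with $\alpha=\gamma=0$ and $\T=\{1,\theta\}$, where $\theta>1$. Every symmetric equilibrium of engagement-based optimization has user welfare at most $\frac2{1+\theta}+\frac1P$. Every steady state of margin boosting with imputed utilities has user welfare at least $\frac14(1-\frac1\theta)-\sigma-48/\sqrt P$.
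\end{proposition}

\section{Learning the optimal metric}\label{sec:learning}

We now show that a platform can reach the optimum with no prior knowledge of $c$. In each round, it announces a policy. A new group of $P$ creators then plays an arbitrary symmetric equilibrium, and the platform observes their mixed strategy. Throughout this section we assume free entry and $P\ge3$.

As a warmup, let $\W$ be finite. Because profit is zero, the cost of any posted content equals its observed exposure. The platform keeps a list consisting of $\bot$ and all content posted so far. In each round, it computes a steady state $(\mu,H)$ of the instance restricted to the list, and it announces $\lambda_H$ on all of $\W$.

\begin{proposition}\label{prop:finite}
This procedure is in a steady state in all but at most $|\W|$ rounds.
\end{proposition}
\begin{proof}
Suppose that the equilibrium $\mu'$ is supported on the list. Then it is an equilibrium of the restricted instance, so it generates $H$ by Proposition~\ref{prop:unique}. Hence $(\mu',H)$ is a steady state of the full instance. In every other round, the list grows.
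\end{proof}

With deliberate experiments, the dependence on the content space disappears.

\begin{theorem}\label{thm:learning}
For $\epsilon\in(0,1/2)$, there is a procedure that runs for $O(n\epsilon^{-3}\log^2(n/\epsilon))$ rounds and outputs a finite list of content with boosts. If the platform ranks the listed content by score and recommends nothing else, then every symmetric equilibrium has value at least $\OPT-\epsilon$.
\end{theorem}

\begin{proof}[Proof sketch of Theorem~\ref{thm:learning}]
The platform posts prices for attention and offers one random entrant as much exposure as its value can buy. If nobody enters, the prices certify an upper bound on $\OPT$. If somebody enters, the platform has found useful content, and it raises the prices of the attention that this content uses. Creators thus act as the oracle in a multiplicative weights algorithm. Appendix~\ref{app:learning} gives the full proof.
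\end{proof}

\section{Discussion}

We studied which policy a platform should use when exposure determines what is created. Fixed metrics can be far from optimal (Theorem~\ref{thm:fixed}), but adding each piece of content's average winning margin to its value is optimal under free entry (Theorem~\ref{thm:main}). The information needed for this correction lies in the runner-up scores, which a ranking system already computes.

Our guarantees for margin boosting concern symmetric equilibria, objectives that add up over recommendations, and values that the platform can observe or impute. The learning results count rounds rather than computation, and they assume short-lived creators and exact observations. We leave open the performance of asymmetric equilibria, and whether simply re-estimating $H$ from recent traffic converges to a steady state.

\appendix

\section{Auxiliary definitions and lemmas}\label{app:aux}

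An \textit{allocation for $w$} is a vector $x\in[0,1]^\T$ that vanishes outside $A(w)$. We write $|x|=\frac1n\sum_t x_t$ and $\langle v(w),x\rangle=\frac1n\sum_t v(w,t)x_t$. An outcome with strategy $\mu$ has the \textit{interim allocation}
\[
x_t(w)=\frac1P\sum_i\E_{\mathbf w_{-i}\sim\mu^{P-1}}\big[r_i((w,\mathbf w_{-i}),t)\big].
\]
Its value is $P\,\E_\mu\langle v(w),x(w)\rangle$, and its profit equals $|x(w)|-c(w)$ for $\mu$-almost every $w$.

We use two functions on $[0,1]$:
\[
\varphi(y)=\frac1P\sum_{i=0}^{P-1}(1-y)^i,\qquad K(q)=1-Pq+(P-1)q^{P/(P-1)}.
\]
Here $\varphi(y)$ is the chance of winning a uniform lottery that each rival enters with probability $y$. It decreases from $1$ to $1/P$, and $Py\,\varphi(y)=1-(1-y)^P$.

\begin{lemma}\label{lem:K}
The function $K$ strictly decreases from $1$ to $0$, and $K(h)=\int_0^1(q-h)^+K''(q)\,dq$. For $q\in(0,1)$,
\[
\tfrac12(1-q)^2\le K(q)\le2(1-q)^2\qquad\text{and}\qquad -\frac{K'(q)}{K(q)}\le\frac4{\sqrt q}+\frac4{1-q}.
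\]
\end{lemma}
\begin{proof}
We have $K(1)=K'(1)=0$ and $K''(q)=\frac P{P-1}q^{1/(P-1)-1}\in[1,2/q]$. Taylor's formula gives the integral representation and both bounds on $K$. Moreover,
\[
-K'(q)=P(1-q^{1/(P-1)})\le2\ln(1/q)\le2(1-q)/\sqrt q .
\]
Thus $-K'/K\le 4/(\sqrt q(1-q))$, and the last bound follows from $1\le(1-q)+\sqrt q$.
\end{proof}

The next lemma is the necessary condition of \citet{Mat84} and \citet{Bor91}, in the form that we use.

\begin{lemma}\label{lem:border}
In every outcome, $P\,\E_\mu(x_t(w)-q)^+\le K(q)$ for all $t$ and $q\in[0,1]$. Moreover, for $\tau\in(0,1/2]$,
\[
P\,\mu\{w:\max_t x_t(w)\ge1-\tau\}\le8n\tau .
\]
\end{lemma}
\begin{proof}
Let $E=\{w:x_t(w)>q\}$ and $y=\mu(E)$. Type $t$ consumes content from $E$ with probability $P\,\E_\mu[x_t\one_E]$. This is at most the probability $1-(1-y)^P$ that such content is posted. Hence
\[
P\,\E_\mu(x_t-q)^+\le1-(1-y)^P-Pqy .
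\]
The right side is maximized when $(1-y)^{P-1}=q$, where it equals $K(q)$. For the second claim, Markov's inequality gives $P\,\mu\{x_t\ge1-\tau\}\le K(1-2\tau)/\tau\le8\tau$, and we sum over $t$.
\end{proof}

Given prices $H$, define
\[
Q_t(q)=\int_0^\infty(q-H_t(s))^+\,ds,\qquad Q(x)=\frac1n\sum_tQ_t(x_t),\qquad \Psi=\frac1n\sum_t\int_0^\infty K(H_t(s))\,ds .
\]
The function $Q_t$ is convex, finite on $[0,1)$, and zero at $0$. One can read $Q_t(q)$ as the least expected price of winning type $t$ with probability $q$.

\begin{lemma}\label{lem:certificate}
Let $x$ be an allocation for $w$ with $\max_tx_t<1$ and $|x|\ge e_H(w)$. Then $\langle v(w),x\rangle\le Q(x)$.
\end{lemma}
\begin{proof}
We may assume $x\ne0$. Then $e_H(w)\le|x|<|A(w)|/n$, so $\lambda=\lambda_H(w)$ is finite. For every $z\ge0$,
\[
zx_t-Q_t(x_t)\le\int_0^z\big[x_t-(x_t-H_t(s))^+\big]ds\le\int_0^zH_t(s)\,ds=\E(z-p_t)^+ .
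\]
Take $z=v(w,t)+\lambda$, sum over $t\in A(w)$, and use $\xi\ge0$. This gives
\[
\langle v(w),x\rangle+\lambda|x|-Q(x)\le\E\big[(v+\lambda+\xi-p_t)^+\one_{t\in A(w)}\big]=b_H(w,\lambda)+\lambda e_H(w).
\]
Since $b_H(w,\lambda)=0$ and $e_H(w)\le|x|$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:account}
In a steady state, $\Psi\le\Val+\sigma$.
\end{lemma}
\begin{proof}
Let $F_t$ be the distribution function of one creator's score, so that $H_t=F_t^{P-1}$. The second-highest score exceeds $s\ge0$ with probability
\[
1-F_t(s)^P-PF_t(s)^{P-1}(1-F_t(s))=K(H_t(s)).
\]
Thus $\Psi$ is the expected second-highest score. This score is the price faced by the winner, and it is zero if there is no winner. Summing the balances of the $P$ creators gives
\[
0=P\,\E_\mu b_H(w,\lambda_H(w))\le\Val+\sigma-\Psi .\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:model}}\label{app:model}

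\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We use the following consequence of the fixed point theorem of \citet{Gli52}. If $X$ is a compact metric space and $U:X\times\Delta(X)\to\mathbb R$ is continuous, then some $\nu\in\Delta(X)$ is supported on the maximizers of $U(\cdot,\nu)$.

\paragraph{An auxiliary game.}
An action is a triple $a=(w,S,\ell)$ with $S\subseteq A(w)$ and $\ell\in[0,\infty)$, where $\ell=0$ if $S=\emptyset$. It posts $w$ with boost $\ell$ and competes only for the types in $S$. We topologize the action space $X$ as a disjoint union over $S$. Each set $X_N=\{a:\ell\le N\}$ is then compact.

A distribution $\nu\in\Delta(X)$ generates score distributions
\[
F_t(s)=\int\big(\one_{t\notin S}+\one_{t\in S}\,\PP[\xi\le s-v(w,t)-\ell]\big)\,d\nu ,\qquad s\ge0,
\]
and prices $H_t=F_t^{P-1}$. The integrand is bounded and continuous on $X$. The exposure and balance of $a$ are
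\[
e(a,\nu)=\frac1n\sum_{t\in S}\E\,H_t(v+\ell+\xi),\qquad b(a,\nu)=\frac1n\sum_{t\in S}\E\int_0^{v+\ell+\xi}H_t(s)\,ds-\ell\,e(a,\nu),
\]
where $v=v(w,t)$. Since $\xi$ is uniform, dominated convergence shows that both are jointly continuous in $(a,\nu)$.

For each integer $N\ge1$, apply the fixed point statement on $X_N$ to
\[
U_N(a,\nu)=e(a,\nu)-c(w)-N\max(0,-b(a,\nu)).
\]
We obtain a distribution $\nu_N$ with maximal payoff $\pi_N$. Abstaining pays $0$, so $\pi_N\in[0,1]$, and $b\ge-1/N$ on the support of $\nu_N$.

\paragraph{Passing to the limit.}
Summing balances as in Lemma~\ref{lem:account}, the expected second-highest score under $\nu_N$ is at most $1+\sigma+P$. It is also at least $L\,\nu_N\{t\in S,\ \ell\ge L\}^2/n$ for every $t$ and $L$. Hence $(\nu_N)$ is tight. Along a subsequence, $\nu_N\to\nu$ and $\pi_N\to\pi$. Let $F_t$ and $H_t$ now be generated by $\nu$.

Every $a\in\operatorname{supp}\nu$ is a limit of points $a_N\in\operatorname{supp}\nu_N$, so
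\begin{equation}\label{eq:onsupport}
b(a,\nu)\ge0\quad\text{and}\quad e(a,\nu)-c(w)\ge\pi .
\end{equation}
For any $w$, the action $(w,A(w),\ell)$ with $\ell=0$ or $\ell<\lambda_H(w)$ is unpenalized against $\nu_N$ for large $N$. Hence $e_H(w,\ell)-c(w)\le\pi$. Letting $\ell$ increase to $\lambda_H(w)$ gives
\begin{equation}\label{eq:offsupport}
e_H(w)-c(w)\le\pi\quad\text{for all }w .
\end{equation}

\paragraph{Creators choose the boosts of Definition~\ref{def:rule}.}
Fix $a=(w,S,\ell)\in\operatorname{supp}\nu$ and put $\lambda=\lambda_H(w)$. Let $D$ be the event that $a$ wins. Let $D^*$ be the event that $w$ wins with boost $\lambda$ and its full audience. By \eqref{eq:onsupport} and \eqref{eq:offsupport}, $\PP[D]\ge\PP[D^*]$.

We claim that $D=D^*$ almost surely. If $\lambda=\infty$, this holds because $D\subseteq D^*$. Otherwise, let $Z=v+\lambda+\xi-p_t$, which is almost surely nonzero. Then
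\[
\E[Z\one_D]=b(a,\nu)+\lambda\PP[D]\ge\lambda\PP[D^*]=\E[Z^+\one_{t\in A(w)}],
\]
which forces $D=\{t\in A(w),\,Z>0\}=D^*$ almost surely.

So for $t\in S$, the chance of winning type $t$ is the same with boosts $\ell$ and $\lambda$. This chance is nondecreasing in the boost, and its derivative at $\ell$ (one-sided if $\ell=0$) is $(H_t(v+\ell+\sigma)-H_t(v+\ell))/\sigma$. The derivative is positive, because $a\in\operatorname{supp}\nu$ implies that $F_t$ puts mass on $(v+\ell,v+\ell+\sigma)$. Therefore $\ell=\lambda$ whenever $S\neq\emptyset$.

Finally, suppose that $\nu\{a:t\in A(w)\setminus S\}>0$ for some $t$. Then $H_t(0)>0$. For such an action in the support, $D^*$ includes wins of type $t$ with positive probability while $D$ does not, a contradiction. Thus $\nu$-almost every action equals $(w,A(w),\lambda_H(w))$. The content marginal $\mu$ of $\nu$ therefore generates $H$ under $\lambda_H$, and it is an equilibrium by \eqref{eq:onsupport} and \eqref{eq:offsupport}.
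\end{proof}

\section{Proofs for Section~\ref{sec:optimal}}\label{app:optimal}

In a steady state, a creator who posts $w$ receives exposure $e_H(w)$. Hence
\begin{equation}\label{eq:nodeviation}
e_H(w)\le c(w)+\pi\le c(w)+1/P\quad\text{for all }w\in\W .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider an outcome with strategy $\mu'$, interim allocation $x$, and profit $\pi'\ge\pi$. By \eqref{eq:nodeviation}, for $\mu'$-almost every $w$,
\begin{equation}\label{eq:enough}
|x(w)|=c(w)+\pi'\ge e_H(w).
\end{equation}
Letting $\tau\to0$ in Lemma~\ref{lem:border} shows that $\max_tx_t(w)<1$ almost surely. We apply Lemmas~\ref{lem:certificate}, \ref{lem:border}, and~\ref{lem:account}, in this order:
\[
P\,\E_{\mu'}\langle v(w),x(w)\rangle\le\frac1n\sum_t\int_0^\infty P\,\E_{\mu'}(x_t(w)-H_t(s))^+\,ds\le\Psi\le\Val+\sigma .
\]
Under free entry, $\pi=0$, so this applies to every outcome.
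\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\kappa=n/\sqrt P$. Since $\OPT\le1$, we may assume $\kappa\le1/24$. Put $\tau=1/\sqrt P$ and $\delta=n/P=\kappa\tau$. Consider any outcome, with strategy $\mu'$ and interim allocation $x(\cdot)$. By Lemma~\ref{lem:border}, content with $\max_tx_t\ge1-\tau$ contributes at most $8\kappa$ to its value.

For the remaining content with $x=x(w)\ne0$, let $x'=\big(1+\frac1{P|x|}\big)x$. Since $x_t\le n|x|$, we have $x'_t\le x_t+\delta<1-\tau/2$. Almost surely, $|x'|=|x|+1/P\ge e_H(w)$ by \eqref{eq:nodeviation}. Apply Lemma~\ref{lem:certificate} to $x'$ and divide by the scaling factor:
\[
\langle v(w),x\rangle\le\frac1n\sum_{t:x_t>0}\int_0^\infty\frac{x_t}{x'_t}\,(x'_t-H_t(s))^+\,ds .
\]
Write $h=H_t(s)$. The integrand vanishes unless $h<1-\tau/2$, and it is at most
\[
\min\{x_t,\ (x_t+\delta-h)^+\}=\big(x_t-(h-\delta)^+\big)^+ .
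\]
By Lemma~\ref{lem:border}, $P$ times its expectation is at most $K((h-\delta)^+)$. For $h<1-\tau/2$, integrating the last bound of Lemma~\ref{lem:K} gives
\[
\ln\frac{K((h-\delta)^+)}{K(h)}\le8\sqrt\delta+\frac{8\delta}\tau\le16\kappa .
\]
Therefore $\OPT\le e^{16\kappa}\Psi+8\kappa$, and so $\Psi\ge(1-16\kappa)\OPT-8\kappa\ge\OPT-24\kappa$. Lemma~\ref{lem:account} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Relabel a finite score $s$ as $s/(1+s)$ and an infinite score as $1+\xi$. This preserves all comparisons. Let $F_t$ and $G_t$ be the distribution functions of one creator's relabeled score under $\mu$ and $\mu'$. They are continuous on $[0,1+\sigma]$. The integrals below exclude the possible atom at $0$.

Put $k=P-1$. Playing $\mu'$ against $\mu$ gives exposure $\frac1n\sum_t\int F_t^k\,dG_t$. Now add the condition that $\mu'$ is not a profitable deviation from $\mu$ to the reverse condition. The costs cancel, leaving
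\[
\sum_tI_t\ge0,\qquad\text{where } I_t=\int(F_t^k-G_t^k)\,d(F_t-G_t).
\]
For $x,y\in[0,1]$, define
\[
\Gamma(x,y)=\frac{x^{k+1}+ky^{k+1}}{k+1}-xy^k,\qquad B(x,y)=x^k-y^k-ky^{k-1}(x-y).
\]
Since $k\ge2$, strict convexity shows that both are nonnegative and vanish only when $x=y$. Direct differentiation gives $(x^k-y^k)(dx-dy)=d\Gamma-B\,dy$. Hence
\[
I_t=-\Gamma(F_t(0),G_t(0))-\int B(F_t,G_t)\,dG_t\le0 .
\]
So every $I_t$ is zero, and $F_t=G_t$ at $0$ and on the support of $dG_t$. They also agree at $1+\sigma$. On each remaining interval, $G_t$ is constant and agrees with the monotone function $F_t$ at both ends. Thus $F_t=G_t$ everywhere, and $\mu'$ generates $H$.
\end{proof}

\section{Proofs for Section~\ref{sec:performance}}\label{app:performance}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $n=4m$. There are $2m$ \textit{fan} types and $2m$ \textit{casual} types. For each fan $j$ and casual type $k$, there is content $(j,k)$ with audience $\{j,k\}$. Its value is $1$ for $j$ and $0$ for $k$.

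Fix a metric $M$. For each $k$, sort the fans by $M((j,k),k)$ into a top half and a bottom half. By averaging, some fan $j_0$ is in the top half for every $k$ in a set $C$ of $m$ casual types. For $k\in C$, greedily choose distinct fans $j_k$, each from the bottom half for $k$. For $k\in C$, set
\[
c((j_0,k))=\frac1{4n},\qquad c((j_k,k))=\frac3{2n}.
\]
All other pairs cost $2$ and are never posted. Free entry holds because $P>4n$.

Under $M$, switching from $(j_k,k)$ to $(j_0,k)$ weakly raises the chance of winning type $k$. It loses at most $1/n$ of exposure from type $j_k$, and it saves $5/(4n)$ in cost. So $(j_k,k)$ is strictly dominated. In any equilibrium only type $j_0$ generates value, and the value is at most $1/n$.

Now consider the policy that recommends only the content $(j_k,k)$, giving both of its types to a uniformly random creator who posted it. Choose $y$ with $\varphi(y)=3/4$. From $1-Py/2\le\varphi(y)\le1/(Py)$ we get $1/2\le Py\le4/3$, so $my<1$. Let creators post each $(j_k,k)$ with probability $y$ and otherwise abstain. Each such post earns $\frac2n\cdot\frac34-\frac3{2n}=0$, so this is an equilibrium. Each $(j_k,k)$ is available with probability $\frac34Py\ge\frac38$. The value is therefore at least $\frac mn\cdot\frac38=\frac3{32}$.
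\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:firstbest}]
Let $\delta=n/P$, which we may assume is below $1$, and let $\bar Q(q)=\frac1n\sum_tQ_t(q)$. Fix a feasible plan, and let $x^i_t=\E[r_i(\mathbf w,t)\mid w_i]$ for each type $t$. Then $|x^i|\ge c(w_i)$ almost surely, and $\sum_i\E\,x^i_t\le1$.

Fix $q\in(\delta,1)$ and put $\rho=q-\delta$. For a realization $w=w_i$ with $x=x^i\neq0$, consider the allocation $x'=\big(\rho+\frac1{P|x|}\big)x$ for $w^\rho$. It satisfies $x'_t\le q$. By \eqref{eq:nodeviation}, it also satisfies $|x'|\ge\rho c(w)+1/P\ge e_H(w^\rho)$. Lemma~\ref{lem:certificate} and convexity give
\[
\rho\langle v(w),x'\rangle\le\langle v(w^\rho),x'\rangle\le Q(x')\le\frac1n\sum_tx'_t\frac{Q_t(q)}q .
\]
The outer terms are linear in $x'$, so the same inequality between them holds for $x$. Take expectations, sum over $i$, and take the supremum over plans. We obtain $\bar Q(q)\ge q(q-\delta)\FB$, which is also true for $q\le\delta$. By Lemma~\ref{lem:K},
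\[
\Psi=\int_0^1\bar Q(q)K''(q)\,dq\ge\FB\cdot\frac P{P-1}\int_0^1(q-\delta)q^{1/(P-1)}dq=\Big(\frac P{2P-1}-\delta\Big)\FB .
\]
Lemma~\ref{lem:account} gives the first claim.

For the second, take one user type and content $w\in[0,1]$ with $v=c=w$, all of which the user is willing to consume. The planner has one creator post $w=1$, so $\FB=1$. In any outcome, $w\le x(w)$ almost surely. By Lemma~\ref{lem:border}, the value is at most
\[
P\,\E\,x(w)^2=2\int_0^1P\,\E(x(w)-q)^+dq\le2\int_0^1K(q)\,dq=\frac P{2P-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clickbait}]
We use the minimum-investment curves of \citet{IJL24}. Let $f_t(g)=\min\{z\ge0:u([z,g],t)\ge0\}$ and $C_t=\{[f_t(g),g]:g\ge0\}$. The function $f_t$ is continuous and nondecreasing, so $C_t$ is closed and $\ME$ strictly increases along it.

Given $w\ne\bot$, let $t=\min A(w)$. Move from $w$ along the level curve of $\ME$, lowering quality and raising gaming, until reaching $C_t$. The path does reach $C_t$: until then quality is positive and type $t$ is willing to consume, which keeps gaming bounded. Call the endpoint $w^\circ$, and set $\bot^\circ=\bot$.

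The point $w^\circ$ is the unique point of $C_t$ with engagement $\ME(w)$, so it depends only on $(\ME(w),A(w))$. All utilities weakly fall along the path and type $t$ remains in the audience, so $A(w^\circ)=A(w)$. By \eqref{eq:cheap}, $c(w^\circ)<c(w)$ unless $w=w^\circ$.

Let $\W^\circ=\{\bot\}\cup\bigcup_t(C_t\cap\W)$, which is compact. Every point of $\W^\circ$ is fixed by the map. Indeed, if $w\in C_{t'}$ and $t=\min A(w)$, then $t\le t'$ and
\[
f_t(\wg)\le\wq=f_{t'}(\wg)\le f_t(\wg),
\]
so $w\in C_t$.

Under a behavioral policy, each $w\notin\W^\circ$ is strictly dominated by $w^\circ$. Conversely, any policy on $\W^\circ$ extends through $w\mapsto w^\circ$ to a behavioral policy with the same equilibria. Hence behavioral outcomes correspond to arbitrary outcomes of the instance $\W^\circ$, with the same value and profit. Margin boosting with imputed values is the extension of margin boosting on $\W^\circ$. The claim follows by applying Theorems~\ref{thm:exist}--\ref{thm:large} to $\W^\circ$.
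\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Here $\W^\circ$ consists of $\bot$ and the points $[z,z]$ and $[z,\theta z]$ for $z\in[0,1]$. Utility is positive only when type $\theta$ consumes $[z,z]$. It then equals $z(1-1/\theta)\le1$, and engagement is at most $2$.

Consider a symmetric equilibrium of engagement-based optimization. Let $y$ be the probability that none of $P-1$ creators has engagement above $2$. Welfare is at most $y/2$. Posting $[z,\theta z]$ with $z>2/(1+\theta)$ earns at least $y/2-z$, and this is at most $1/P$. Hence $y/2\le\frac2{1+\theta}+\frac1P$.

Next, consider the behavioral policy that ranks by engagement but only recommends content that type $1$ would consume. It is an equilibrium to post $[Z,Z]$ with $\PP[Z\le z]=z^{1/(P-1)}$. The maximum of $P$ such draws has mean $\frac P{2P-1}\ge\frac12$, so welfare is at least $\frac14(1-1/\theta)$. Theorems~\ref{thm:clickbait} and~\ref{thm:large} with $n=2$ give the second claim.
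\end{proof}

\section{Proofs for Section~\ref{sec:learning}}\label{app:learning}

\begin{proof}[Proof of Theorem~\ref{thm:learning}]
Set $\eta=\sigma=\epsilon/6$ and $\tau=\epsilon/(48n)$. Define $0=q_0<q_1<\cdots$ by $K(q_l)=(1+\eta)^{-l}$. For each pair $j=(t,l)$ with $q_l<1-\tau$, define the \textit{load}
\[
a_j(x)=(x_t-q_l)^+/K(q_l).
\]
Since $K(1-\tau)\ge\tau^2/2$, there are $J=O(n\epsilon^{-1}\log(n/\epsilon))$ pairs. By Lemma~\ref{lem:border}, every outcome satisfies $P\,\E\,a_j(x(w))\le1$.

\paragraph{One experiment.}
Take a target $z>0$ and a probability vector $\omega$ on the pairs, and let $R(x)=z\sum_j\omega_ja_j(x)$. For each $w$, let $\hat x(w)$ maximize $|x|$ over allocations for $w$ with
\[
\max_tx_t\le1-\tau\quad\text{and}\quad\langle v(w),x\rangle\ge R(x).
\]
The feasible set contains $0$ and has a closed graph in $w$. So $d(w)=|\hat x(w)|$ is upper semicontinuous, and $\hat x$ can be chosen measurably.

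Call a creator an \textit{entrant} if its audience is nonempty. The platform selects one entrant uniformly at random and gives it the allocation $\hat x(w)$. If each rival enters with probability $y$, then entering with $w$ earns $\varphi(y)d(w)-c(w)$. The maximum over $w$ is attained, is continuous in $y$, and is negative at $y=1$ by free entry. Hence a symmetric equilibrium exists. Each one falls into one of two cases.

\textit{Case 1: creators enter with probability $y>0$.} Profit is zero, so almost every entrant's content satisfies $0<c(w)=\varphi(y)d(w)\le d(w)$. The platform draws one such $w$ from the observed strategy. It learns $c(w)$, and it obtains an allocation $x=\hat x(w)\neq0$ with $|x|\ge c(w)$ and $\langle v(w),x\rangle\ge R(x)$.

\textit{Case 2: nobody enters.} Then $d(w)\le c(w)$ for all $w$. Any allocation $x$ for $w$ with $|x|\ge c(w)$ and $\max_tx_t<1-\tau$ must satisfy $\langle v(w),x\rangle\le R(x)$. Otherwise, slightly increasing a coordinate in $A(w)$ would show that $d(w)>c(w)$. Applying this to the interim allocation of any outcome and using Lemma~\ref{lem:border}, we get $\OPT\le z+8n\tau$.

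\paragraph{The procedure.}
Start with $z=1$ and a weight of $1$ on every pair. In each round, run an experiment with $\omega$ equal to the normalized weights.
\begin{itemize}[leftmargin=*]
\item In Case 1, record the content and allocation as $(w^k,x^k)$, and set $m_k=1/\max_ja_j(x^k)$. Multiply the weight of each pair $j$ by $1+\eta m_ka_j(x^k)$.
\item In Case 2, lower $z$ by $\eta$.
\end{itemize}
Stop when $z\le0$, or when $\Lambda:=\max_j\sum_km_ka_j(x^k)$ exceeds $\eta^{-2}\ln J$. Each occurrence of Case 1 raises one of these $J$ sums by $1$. So the number of rounds is $O(J\eta^{-2}\ln J+\eta^{-1})$, as claimed.

At all times,
\begin{equation}\label{eq:target}
\OPT\le z+\eta+8n\tau .
\end{equation}
If the procedure stops with $z\le0$, then $\OPT\le\epsilon$ and the empty list suffices. From now on, let $z>0$ be the final, and hence smallest, target.

\paragraph{The recorded content is valuable.}
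Let $V=\sum_km_k\langle v(w^k),x^k\rangle$. The $k$th update multiplies the total weight by
\[
1+\eta m_k\sum_j\omega_ja_j(x^k)\le\exp\big(\eta m_k\langle v(w^k),x^k\rangle/z\big).
\]
Since $1+\eta s\ge(1+\eta)^s$ for $s\in[0,1]$, some final weight is at least $(1+\eta)^\Lambda$. Thus $(1+\eta)^\Lambda\le Je^{\eta V/z}$. Using $\ln(1+\eta)\ge\eta-\eta^2$ and $\ln J<\eta^2\Lambda$, we obtain
\begin{equation}\label{eq:V}
V\ge(1-2\eta)z\Lambda .
\end{equation}
Moreover, for all $t$ and $q\in[0,1]$,
\begin{equation}\label{eq:load}
\sum_km_k(x^k_t-q)^+\le(1+\eta)\Lambda K(q).
\end{equation}
Indeed, the left side is zero if $q\ge1-\tau$. Otherwise $q_l\le q<q_{l+1}$ for some pair $(t,l)$, and the left side is at most $\Lambda K(q_l)\le(1+\eta)\Lambda K(q)$.

\paragraph{The output.}
The platform now knows the finite instance consisting of $\bot$ and the recorded content. It takes a steady state $(\mu,H)$ of this instance, which exists by Theorem~\ref{thm:exist}, and outputs the recorded content with the boosts $\lambda_H$. Profit is zero, so $e_H(w^k)\le c(w^k)\le|x^k|$. Lemma~\ref{lem:certificate} and \eqref{eq:load} give
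\[
V\le\sum_km_kQ(x^k)\le(1+\eta)\Lambda\Psi .
\]
Together with \eqref{eq:V} and \eqref{eq:target}, this yields $\Psi\ge(1-3\eta)z\ge\OPT-4\eta-8n\tau$.

Under the output policy, unlisted content receives no exposure. It is therefore posted only if it is free, in which case it has an empty audience and is equivalent to $\bot$. By Proposition~\ref{prop:unique}, every symmetric equilibrium thus forms a steady state of the finite instance with prices $H$. By Lemma~\ref{lem:account}, its value is at least $\Psi-\sigma\ge\OPT-\epsilon$.
\end{proof}

\end{document}
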